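\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{A proof of Frankl--Kupavskii's general edge-union conjecture
for almost all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-graph is $U(s,q)$ if no $s$ of its edges cover more than $q$ vertices.
Frankl and Kupavskii conjectured that, for $k\le q<\min\{n,sk\}$, one of the
families $\{X:|X\cap[q-s(k-r)]|\ge r\}$ is a largest $U(s,q)$ $k$-graph on
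$[n]$. This contains both the Complete Intersection Theorem and the Erd\H{o}s
Matching Conjecture. We prove the conjecture for all $s$ and $k$ when
$\max\{n,sk\}\ge Cq$, where $C$ is an absolute constant. For every $s$ and
$\delta>0$, we also prove it when $q\le(1-\delta)\max\{n,sk\}$ and
$q\le\min\{n,sk\}-K(s,\delta)$. Thus, for each $s$, it holds for almost all
pairs $(k,q)$ as $n\to\infty$.
\end{abstract}

\section{Introduction}

A \emph{$k$-graph} on $[n]=\{1,\ldots,n\}$ is a family
$\F\subseteq\binom{[n]}k$, whose members are called \emph{edges}. It is
\emph{$U(s,q)$} if $|X_1\cup\cdots\cup X_s|\le q$ for all
$X_1,\ldots,X_s\in\F$, repetitions being allowed. We always assume that
$s\ge2$ and $k\le q<\min\{n,sk\}$, as the problem is trivial otherwise. Put
\[
\A_{m,r}=\Big\{X\in\binom{[n]}k:|X\cap[m]|\ge r\Big\},\qquad
t=sk-q,\qquad m_r=sr-t,
\]
\[
R=\Big\{r\in\mathbb Z:\frac t{s-1}\le r\le k\Big\},\qquad
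\F_r=\A_{m_r,r},\qquad M=\max_{r\in R}|\F_r|.
\]
Any $s$ edges of $\F_r$ cover at most $m_r+s(k-r)=q$ vertices, so $\F_r$ is
$U(s,q)$.

\begin{conjecture}[Frankl and Kupavskii, \cite{FK}]\label{conj}
Every $U(s,q)$ $k$-graph on $[n]$ has at most $M$ edges.
\end{conjecture}

Lu and Zhang \cite{LZ} settled the case $k=3$, $q=2s+1$, in which three
families compete. Our two theorems allow any number of competing families.

\begin{theorem}\label{thmA}
There is an absolute constant $\eps_0>0$ such that Conjecture \ref{conj} holds
whenever
\[
(q-k)^2\le\eps_0\,(s-1)k(n-k).
\]
In particular, it holds for all $s,k,q$ when $n\ge q/\eps_0$, and for all $n$
when $sk\ge q/\eps_0$.
\end{theorem}

\begin{theorem}\label{thmB}
For every $s\ge2$ and $\delta>0$ there is $K=K(s,\delta)$ such that Conjecture
\ref{conj} holds whenever
\[
q\le(1-\delta)\max\{n,sk\}\qquad\text{and}\qquad q\le\min\{n,sk\}-K.
\]
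\end{theorem}

For fixed $s$, the proportion of pairs $(k,q)$ left open therefore tends to $0$
as $n\to\infty$. If $n\ge(1+\delta)sk$, only a bounded number of values of $q$
remain.

A family is \emph{$s$-wise $b$-intersecting} if any $s$ of its members share at
least $b$ elements. Taking complements, with $k=n-\ell$ and $q=n-b$, turns
Theorem \ref{thmB} into a complete intersection theorem for such families.

\begin{corollary}\label{cor}
For every $s\ge2$ and $\delta>0$ there is $K$ with the following property. If
$K\le b\le\ell\le(1-1/s-\delta)n$, then one of the families
\[
\Big\{X\in\binom{[n]}\ell:|X\cap[b+si]|\ge b+(s-1)i\Big\},\qquad
0\le i\le (n-b)/s,
\]
is a largest $s$-wise $b$-intersecting $\ell$-graph on $[n]$.
\end{corollary}

We now describe what was known. For $s=2$, Conjecture \ref{conj} is the
Complete Intersection Theorem of Ahlswede and Khachatrian \cite{AK}, which
extends the Erd\H{o}s--Ko--Rado theorem \cite{EKR}. For $t=1$ it is the
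Erd\H{o}s Matching Conjecture \cite{E}. Frankl proved the latter for $n\ge2sk$
\cite{F13} and for $k=3$ \cite{F17}. After work of Cao, Liu and Zhang
\cite{CLZ}, it was proved by Chi, Sun and Wang \cite{CSW} for $s$ large in
terms of $k$. (A full proof is claimed in \cite{Mi}, but \cite{CSW} treats the
general case as open.)

For general $t$, Frankl and Kupavskii \cite{FK} proved Conjecture \ref{conj}
for $q\le2s+k-3$, in some ranges with $k=3$, and for $n$ beyond an explicit
bound. In the last result the extremal family is always the one with the
smallest $r$, and the bound has order $s^2k$ already for $t=s-1$. In the
setting of Corollary \ref{cor}, Frankl and Wang \cite{FW1,FW2} studied when the
family with $i=0$ is extremal. For $s\ge3$ we know of no earlier result in
which the optimum moves through an unbounded number of the families $\F_r$.

We do not prove Conjecture \ref{conj} in full. In particular, we add no new
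case of the Erd\H{o}s Matching Conjecture. The constant $\eps_0$ that we obtain
is extremely small.

Our proofs use Frankl's encoding of shifted families by lattice paths
\cite{F87}. They follow the usual scheme of a stability statement followed by a
local argument, as in \cite{EKL}. The two operations in Lemma \ref{stabB} are
analogues, for $s$ families, of the generating set and pushing-pulling methods
\cite{AK,AK2}. The entropy estimate that chooses between them is in the spirit
of Marton's coupling argument \cite{Ma}.

Section 2 collects notation and lemmas. Theorems \ref{thmA} and \ref{thmB} are
proved in Sections 3 and 4.

\section{Several Technical Lemmas}

A \emph{path} on an interval of integers is an integer-valued function whose
increments are $0$ or $1$. We identify a $k$-set $X$ with its path
$X(v)=|X\cap[v]|$, $0\le v\le n$. A $k$-graph $\F$ is \emph{stable} (or
shifted) if it contains every $k$-set $Y$ for which some $X\in\F$ has
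$Y(v)\ge X(v)$ for all $v$. The \emph{height} of a path, or of any real
function $f$, is
\[
h_f(v)=sf(v)-v-t.
\]

\begin{lemma}[Frankl \cite{F87}; see \cite{FK,LZ}]\label{shift}
For every $U(s,q)$ $k$-graph on $[n]$ there is a stable one of the same size.
\end{lemma}

The next lemma is a form of Frankl's criterion \cite{F87}.

\begin{lemma}\label{prefix}
Let $\F$ be stable and $U(s,q)$, and let $X_1,\ldots,X_s\in\F$. Then for some
$v$ we have $\sum_iX_i(v)\ge v+t$, that is, $\sum_ih_{X_i}(v)\ge0$.
\end{lemma}

\begin{proof}
Take a counterexample with the smallest total sum of elements. Some $u\le q+1$
lies in no $X_i$. Then $\sum_iX_i(u)=\sum_iX_i(u-1)\le u+t-2<sk$. Hence the
union has an element larger than $u$. Let $w$ be the least one, say
$w\in X_1$, and replace $w$ by $u$ in $X_1$. The new set is in $\F$. The sum
$\sum_iX_i(v)$ changes only for $u\le v<w$, where it becomes at most $u+t-1$.
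This is a smaller counterexample.
\end{proof}

Let $N(v,i)=\binom vi\binom{n-v}{k-i}$ be the number of $k$-sets with $X(v)=i$.
When $N(v,i)>0$,
\begin{equation}\label{level}
\frac{N(v,i+1)}{N(v,i)}=\frac{(v-i)(k-i)}{(i+1)(n-v-k+i+1)},
\end{equation}
which decreases in $i$. For $r\in R$ put
\[
\C_r=\{X:X(m_r)=r\},\qquad N_r=|\C_r|,\qquad x_r=\frac r{m_r},\qquad
p_r=\frac{k-r}{n-m_r},
\]
and let
\[
\eps=\frac{q-k}{(s-1)k}\cdot\frac{q-k}{n-k}\le\frac q{\max\{n,sk\}}<1.
\]
We have
\begin{equation}\label{slopes}
sx_r-1=\frac t{m_r},\qquad 1-sp_r=\frac{n-q}{n-m_r},\qquad
(m_r-r)+(s-1)(k-r)=q-k.
\end{equation}
So $p_r<1/s<x_r$, and both $x_r$ and $p_r$ decrease in $r$. Since $x_r\ge k/q$
and $(s-1)(k-r)\le q-k$,
\begin{equation}\label{odds}
\frac{1-x_r}{x_r}\le\frac{q-k}k,\qquad
\frac{p_r}{1-p_r}=\frac{k-r}{(s-1)(k-r)+n-q}\le\frac{q-k}{(s-1)(n-k)}.
\end{equation}

\begin{lemma}\label{count}
\begin{enumerate}
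\item[(i)] If a $k$-set $X$ has $h_X(v)\ge h\ge0$, then
$r=\lceil(v+t)/s\rceil$ lies in $R$ and $X(m_r)\ge r+\lfloor h/s\rfloor$.
\item[(ii)] Every stable $U(s,q)$ $k$-graph is contained in
$\bigcup_{r\in R}\C_r$.
\item[(iii)] For $r\in R$ and $i\ge0$ we have $N(m_r,r+i)\le\eps^iN_r$. Hence
at most $\eps^iN_r/(1-\eps)$ sets have $X(m_r)\ge r+i$.
\item[(iv)] If $r,r+1\in R$, then $N_{r+1}/N_r=P_r/Q_r$, where
\[
P_r=p_r\prod_{i=1}^{s-1}\Big(1-\frac{k-r-1}{n-m_r-i}\Big),\qquad
Q_r=x_{r+1}\prod_{i=1}^{s-1}\Big(1+\frac r{m_r-r+i}\Big)^{-1}.
\]
Moreover, $p_r/e\le P_r\le p_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), integrality gives $X(v)\ge r+\lfloor h/s\rfloor$. Thus $r\le k$ and
$m_r\ge v\ge r$, and (i) follows. By (i) and Lemma \ref{prefix}, each edge $X$
in (ii) lies in some $\F_r$. For the largest such $r$ we have $X(m_r)=r$. Part
(iii) follows from \eqref{level} and \eqref{odds}. For (iv), expand the
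binomial coefficients, and note that each of the $s-1$ factors in the product
defining $P_r$ lies in $[1-1/s,1]$.
\end{proof}

We also need three standard inequalities. The first is Theorem 4 of \cite{H}
for an exponential function. The second is Doob's maximal inequality for the
reverse martingale of averages. The third is the FKG inequality \cite{FKG} for
the uniform measure on $\C_r$, which is a distributive lattice under pointwise
maximum and minimum of paths.

\begin{lemma}\label{prob}
\begin{enumerate}
\item[(i)] Let $Z$ count the elements of a uniformly random $r$-subset of $[m]$
in a fixed $u$-set. Then $\mathbb E\theta^Z\le(1-r/m+\theta r/m)^u$ for every
$\theta>0$.
\item[(ii)] Let $Z_1,\ldots,Z_j$ be nonnegative and exchangeable, and let
$\lambda>0$. The probability that $Z_1+\cdots+Z_i\ge\lambda i$ for some
$i\in[j]$ is at most $\mathbb EZ_1/\lambda$.
\item[(iii)] For a uniformly random member of $\C_r$, events preserved by
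lowering the path hold simultaneously with probability at least the product of
their probabilities.
\end{enumerate}
\end{lemma}

Both theorems hold for $s=2$ by \cite{AK}. From now on $s\ge3$, and $\F$ is a
stable $U(s,q)$ $k$-graph with $|\F|\ge M$. By Lemma \ref{shift}, it suffices
to show that $\F\subseteq\F_r$ for some $r$. Note that
\begin{equation}\label{trade}
|\F_r\setminus\F|\le|\F\setminus\F_r|\qquad\text{for all }r\in R.
\end{equation}

\section{Proof of Theorem \ref{thmA}}

Put $\eta_0=10^{-12}$. Choose $\theta>0$ small in terms of $\eta_0$, and then
$\eps_0$ small in terms of $\theta$. These constants do not depend on
$n,k,s,q$. Assume that $\eps\le\eps_0$, and put
\[
\alpha_r=\frac{m_r-r}{(s-1)r},\qquad \beta_r=sp_r.
\]
Then $\alpha_r$ increases and $\beta_r$ decreases in $r$. By \eqref{odds},
\begin{equation}\label{ab}
\alpha_r\beta_{r'}\le2\eps\qquad\text{for all }r,r'\in R.
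\end{equation}
The elements of a set $Y\in\C_r$ cut $[m_r]\setminus Y$ into $r+1$ runs,
possibly empty. Let $g_0,\ldots,g_r$ be their lengths, read from right to left.
We first show that edges outside $\F_r$ exclude many members of $\C_r$.

\begin{lemma}\label{kill}
Let $r\in R$, $m=m_r$ and $0<\eta\le1$, and suppose that
$|\F\setminus\F_r|\ge\eta M$. Put
\[
a=\max\{1,\lfloor s\sqrt\eta/6\rfloor\},\qquad
l=\min\{k-r,\lceil\ln(10/\eta)\rceil\}.
\]
Then $s\sqrt\eta/12\le a\le s/3$, and no $Y\in\F\cap\C_r$ has all of the
following properties:
\begin{enumerate}
\item[(Y1)] $g_0<a$;
\item[(Y2)] $g_0+\cdots+g_i<(i+1)(s-1)/2$ for $1\le i\le r$;
\item[(Y3)] $Y(m+u)-r\le u/(2s)$ for $0\le u\le n-m$;
\item[(Y4)] $Y$ has no element in $(m,m+4al]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bounds on $a$ are immediate.

\step{Claim 1.} Some $X\in\F\setminus\F_r$ satisfies
\begin{align}
X(m+ai)&<r+i&&\text{for }1\le i\le k-r,\label{X1}\\
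h_X(m+u)&<ls+u/4&&\text{for }1\le u\le n-m.\label{X2}
\end{align}

We count the $k$-sets $X\notin\F_r$ that violate these conditions. If $a=1$,
none violates \eqref{X1}. Let $a>1$, so that $a/s\le\sqrt\eta/6$. Fix $i$, and
consider the sets with $X(m)=r-b$ and $X(m+si)=r+i+c$, where $b\ge1$ and
$c\ge0$. They have $b+i+c$ elements in $(m,m+si]$. A violation at $i$ requires
$b+i$ of these elements to lie in $(m,m+ai]$. The proportion of such sets is at
most
\[
\binom{b+i+c}c(a/s)^{b+i}\le2^c(2a/s)^{i+1}.
\]
By Lemma \ref{count}(iii), the number of sets violating \eqref{X1} is at most
\[
M\sum_{i\ge1}\sum_{c\ge0}(2\eps)^c(2a/s)^{i+1}\le\eta M/3.
\]
If $l=k-r$, no set violates \eqref{X2}. Otherwise, by Lemma \ref{count}(i), a
violation at $u$ gives $X(m_{r+i})\ge r+i+l+\lfloor(i-1)/4\rfloor$ with
$i=\lceil u/s\rceil$. By Lemma \ref{count}(iii), this happens for at most
$4\eps^lM/(1-\eps)^2\le\eta M/2$ sets. Claim 1 follows.

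\medskip
Fix such an $X$, and let $Y\in\C_r$ satisfy (Y1)--(Y4). We show that
$\Phi=ah_X+(s-a)h_Y$ is negative everywhere. Lemma \ref{prefix} then gives
$Y\notin\F$.

Let $0\le u\le m$, and let $Y$ have $i$ elements in $(m-u,m]$. Since
$s-a-1\ge(s-1)/2$, properties (Y1) and (Y2) give
$u\le i+g_0+\cdots+g_i<a+(s-a)i$. Also $h_X(m-u)\le u-s$ and
$h_Y(m-u)=u-si$. Hence
\[
\Phi(m-u)\le s\big(u-a-(s-a)i\big)<0.
\]
Now let $1\le u\le n-m$. If $u\le4al$, then $h_Y(m+u)=-u$ by (Y4), while
\eqref{X1} gives $X(m+u)-r\le\lceil u/a\rceil-1<u/a$. So $\Phi(m+u)<0$. If
$u>4al$, then \eqref{X2} and (Y3) give
\[
\Phi(m+u)<als+au/4-(s-a)u/2\le s(al-u/4)<0.\qedhere
\]
\end{proof}

For a uniformly random $Y\in\C_r$, the variables $g_0,\ldots,g_r$ are
exchangeable with mean $(m-r)/(r+1)$. By Markov's inequality and Lemma
\ref{prob}(ii), properties (Y1)--(Y4) fail with probabilities at most
\begin{equation}\label{fail}
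\frac{m-r}{a(r+1)},\qquad\frac{2(m-r)}{(s-1)(r+1)},\qquad2\beta_r,\qquad
2l\beta_r,
\end{equation}
respectively.

Call $r\in R$ \emph{regular} if $\alpha_r\le\theta$ and $\beta_r\le\theta$. Let
$\tau$ be the least $r\in R$ with $\alpha_r>\theta$. If there is no such $r$,
we read $\C_\tau$ as $\emptyset$.

\begin{lemma}\label{stabA}
There is $r\in R$, regular or equal to $\tau$, such that
$|\F\setminus\F_r|\le\eta_0M$.
\end{lemma}

\begin{proof}
We need two claims.

\step{Claim 1.} The sum of $N_r$ over all non-regular $r\ne\tau$ is at most
$3\theta M$.

We use Lemma \ref{count}(iv) and \eqref{ab}. If $\alpha_r>\theta$ and $r<k$,
then $Q_r\ge e^{-1/\theta}/s$, so
\[
N_{r+1}/N_r\le\beta_re^{1/\theta}\le2\eps e^{1/\theta}/\theta\le\theta.
\]
If $\beta_r>\theta$, then $r<k$ and $\alpha:=\alpha_{r+1}\le2\eps/\theta$. We
have $1/x_{r+1}=1+(s-1)\alpha\ge s\alpha$. Since $s\ge3$,
\[
Q_r\le\frac1{s\alpha}\Big(1+\frac1{2(s-1)\alpha}\Big)^{-(s-1)}
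\le\frac1{s\alpha}\Big(1+\frac1{4\alpha}\Big)^{-2}\le\frac{16\alpha}s.
\]
Thus $N_{r+1}/N_r\ge\theta/(16e\alpha)\ge1/\theta$. Summing two geometric
series gives Claim 1.

\medskip
For $X\in\C_r$ put
$\omega_r(X)=\frac1s\max_v\big(h_X(v)+|v-m_r|/2\big)$.

\step{Claim 2.} If $r$ is regular and $\omega>0$, then at most
$4(6\theta)^\omega N_r$ sets $X\in\C_r$ have $\omega_r(X)\ge\omega$.

Let $m=m_r$, and choose $X\in\C_r$ uniformly at random. Suppose first that
$\omega_r(X)\ge\omega$ is witnessed at $v=m+u$, and that $X$ has $i$ elements
in $(m,m+u]$. Then $si-u/2\ge\omega s$, so $i\ge\omega$ and $u\le2si$. The
probability of this is at most
\[
\sum_{i\ge\omega}\binom{2si}ip_r^i\le\sum_{i\ge\omega}(2e\theta)^i
\le2(6\theta)^\omega.
\]
Suppose next that it is witnessed at $v=m-u$, and that $X$ has $i$ elements in
$(m-u,m]$. Then $u\ge u_i:=\lceil2s(\omega+i)/3\rceil$, so the last $u_i$
points of $[m]$ contain at most $i$ elements of $X$. As
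$x_r\ge1/(1+(s-1)\theta)$,
\[
(1-x_r+\theta x_r)^s\le\Big(1+\frac{1-\theta}{s\theta}\Big)^{-s}
\le(3\theta)^3\le\theta^2.
\]
By Lemma \ref{prob}(i), the probability of the second case is at most
\[
\sum_{i\ge0}\theta^{2u_i/s-i}\le\sum_{i\ge0}\theta^{\omega+i/3}
\le2\theta^\omega.
\]
This proves Claim 2.

\medskip
By Lemma \ref{count}(ii) and Claim 1, we are done with $r=\tau$ if $\F$ meets
no $\C_r$ with $r$ regular. Otherwise choose a regular $\sigma$ and
$Y\in\F\cap\C_\sigma$ with $\omega_\sigma(Y)$ as small as possible. Let $r$ be
regular and $X\in\F\cap\C_r$. Apply Lemma \ref{prefix} to $\lfloor s/2\rfloor$
copies of $X$ and $\lceil s/2\rceil$ copies of $Y$. Since
$\omega_\sigma(Y)\le\omega_r(X)$, we get
\[
0\le s^2\omega_r(X)-\lfloor s/2\rfloor\,|m_r-m_\sigma|/2.
\]
Hence $\omega_r(X)\ge|r-\sigma|/6$. The two claims now give
\begin{equation}\label{two}
|\F\setminus(\C_\sigma\cup\C_\tau)|
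\le3\theta M+8M\sum_{i\ge1}(6\theta)^{i/6}\le\eta_0M/2.
\end{equation}
If $|\F\setminus\F_\sigma|\le\eta_0M$, take $r=\sigma$. If not, apply Lemma
\ref{kill} to $\sigma$ with $\eta=\eta_0$. By \eqref{fail},
\[
|\F\cap\C_\sigma|\le\theta\big(12/\sqrt{\eta_0}+4
+2\lceil\ln(10/\eta_0)\rceil\big)M\le\eta_0M/2.
\]
With \eqref{two}, this gives $|\F\setminus\C_\tau|\le\eta_0M$. So $\tau$
exists, and we take $r=\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $r$ from Lemma \ref{stabA}, and let $m=m_r$. Then
\[
\beta_r\le\theta\qquad\text{and}\qquad m-r\le(s-1)(1+\theta r).
\]
This is clear for regular $r$. For $r=\tau$ the first bound follows from
\eqref{ab}. The second holds because $m-r-(s-1)=m_{r-1}-(r-1)$ is negative if
$r-1\notin R$, and is at most $\theta(s-1)r$ otherwise.

Suppose that $|\F\setminus\F_r|=\eta M$ with $0<\eta\le\eta_0$. Apply Lemma
\ref{kill}, and let $Y\in\C_r$ be uniformly random.
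\begin{itemize}
\item (Y1) has probability at least $1-(1-1/s)^a\ge a/(2s)\ge\sqrt\eta/24$,
since $x_r>1/s$.
\item (Y2) always holds if $r=1$, since then $g_0+g_1=s-1-t$. For $r\ge2$ it
has probability at least $1/3-2\theta\ge1/4$ by \eqref{fail}.
\item (Y3) has probability at least $1/2$ by \eqref{fail}.
\item We have $4al\le\frac43\beta_r(n-m)\le(n-m)/2$. So (Y4) has probability at
least $(1-2p_r)^{4al}\ge e^{-6\theta l}\ge\eta^{1/4}/2$.
\end{itemize}
All four events are preserved by lowering the path inside $\C_r$. Also
$N_r\ge(1-\eps)|\F_r|\ge M/2$. By Lemmas \ref{prob}(iii) and \ref{kill},
\[
|\F_r\setminus\F|\ge\eta^{3/4}M/768>\eta M,
\]
contrary to \eqref{trade}. Hence $\F\subseteq\F_r$.
\end{proof}

\section{Proof of Theorem \ref{thmB}}

Fix $s\ge3$ and $\delta>0$, and put
\[
\Lambda=\min\{n,sk\}-q=\min\{t,n-q\}.
\]
We assume that $\Lambda$ is large, and $o(\cdot)$ refers to
$\Lambda\to\infty$. Constants are positive and depend only on $s$ and $\delta$.
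By Theorem \ref{thmA} we may assume that $\eps>\eps_0$. Then both factors of
$\eps$ exceed $\eps_0$, so
\begin{equation}\label{range}
q-k\ge\eps_0n/2\qquad\text{and}\qquad\eps\le1-\delta.
\end{equation}
Let $r^*$ maximize $N_r$, and write $m^*=m_{r^*}$, $x=x_{r^*}$ and
$p=p_{r^*}$. Let $\gamma$ be a small constant, to be fixed in Lemma
\ref{stabB}, and let $w=\lfloor\gamma\Lambda\rfloor$. The constants implied by
$O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ in the next two lemmas do not
depend on $\gamma$.

\begin{lemma}\label{peak}
The numbers $p$, $1/s-p$, $x-1/s$ and $1-x$ are bounded below by a constant.
Moreover, $m^*=\Theta(t)$ and $n-m^*=\Theta(n-q)$. For some $c>0$ depending
also on $\gamma$,
\[
\sum_{r\in R,\ |r-r^*|\ge w}|\F_r|\le e^{-c\Lambda}M.
\]
\end{lemma}

\begin{proof}
The function $\varphi(z)=z(1-z)^{s-1}$ increases strictly on $[0,1/s]$ and
decreases strictly on $[1/s,1]$. For $r\in R$, both $m_r$ and $n-m_r$ are at
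least $\Lambda/s$. So in Lemma \ref{count}(iv) we have
\[
P_r=\varphi(p_r)+O(1/\Lambda),\qquad Q_r=\varphi(x_r)+O(1/\Lambda).
\]
Put $\psi(r)=\varphi(p_r)-\varphi(x_r)$. Both $\varphi(p_r)$ and
$-\varphi(x_r)$ decrease in $r$, by $O(1/\Lambda)$ at each step. We have
$\psi(k)\le0$, and $\psi(\min R)\ge-O(1/\Lambda)$ because $m_r-r<s$ for
$r=\min R$. Comparing $N_{r^*}$ with its neighbours, where they exist, gives
$\varphi(p)-\varphi(x)=o(1)$.

Hence, if one of $x,p$ is close to $1/s$, then so is the other. This is
impossible, since \eqref{odds} and \eqref{range} give
\begin{equation}\label{gap}
\frac{(1-x)p}{x(1-p)}\le1-\delta.
\end{equation}
Likewise, if one of $p,1-x$ is close to $0$, then so is the other. This is
impossible too, since $(1-x)m^*+(s-1)p(n-m^*)=q-k\ge\eps_0n/2$. The orders of
$m^*$ and $n-m^*$ now follow from \eqref{slopes}.

If $|r-r^*|\ge w/2$, then \eqref{slopes} shows that $|x_r-x|$ or $|p_r-p|$ is
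$\Omega(\gamma)$. So $\psi(r)$ is bounded away from $0$ and has the sign of
$r^*-r$. Thus $N_r$ decays geometrically beyond distance $w/2$ from $r^*$.
Finally, $|\F_r|\le N_r/\delta$ by Lemma \ref{count}(iii).
\end{proof}

For small $\gamma$ we have $r^*\pm4sw\in R$. Moreover, if $|v-m^*|\le sw$, then
Lemma \ref{peak}, \eqref{level} and \eqref{gap} give
\begin{align}
\frac iv=x+O(\gamma),\quad\frac{k-i}{n-v}&=p+O(\gamma)
&&\text{for }|i-r^*|\le4sw,\label{typ}\\
N(v,i+1)&\le(1-\delta/2)N(v,i)&&\text{for }i\ge r^*-4sw.\label{geo}
\end{align}

The next lemma is the main step. We split $\F$ into $s$ separate families and
simplify them one vertex at a time, never decreasing the product of their
sizes.

\begin{lemma}\label{stabB}
If $\gamma$ is small enough, then there are a constant $c'$ and an $r\in R$
with $|r-r^*|\le4sw$ such that $|\F\setminus\F_r|\le e^{-c'\Lambda}M$.
\end{lemma}

\begin{proof}
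Let $[a_0,b_0]=[m^*-sw,m^*+sw]$. Call $X\in\F$ \emph{central} if $h_X(v)<0$
whenever $v\le a_0$ or $v\ge b_0$. Let $\PP$ consist of the paths on
$[a_0,b_0]$ that lie weakly above the path of some central edge. Let $\G$
consist of the $k$-sets whose restriction to $[a_0,b_0]$ is in $\PP$. Lemmas
\ref{count}(i) and \ref{peak} give
\begin{equation}\label{central}
|\F\setminus\G|\le e^{-c\Lambda}M,\qquad |\G|\ge(1-e^{-c\Lambda})M.
\end{equation}

We maintain an interval $[a,b]$ and upward closed sets $\PP_1,\ldots,\PP_s$ of
paths on it, with the following properties.
\begin{enumerate}
\item[(P1)] If $y_i\in\PP_i$ for all $i$, then $\sum_iy_i(v)\ge v+t$ for some
$v\in[a,b]$.
\item[(P2)] Paths in $\PP_i$ have all values at least $r^*-3sw$. Paths outside
$\PP_i$ have all values at most $r^*+3sw$.
\end{enumerate}
We start with $[a,b]=[a_0,b_0]$ and $\PP_i=\PP$. Then (P1) follows from Lemma
\ref{prefix}. A central edge has values less than $r^*+w$ on $[a_0,b_0]$, and
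has a value at least $r^*-w$ there. Since the interval has length $2sw$, (P2)
follows. At each stage, $\G_i$ denotes the stable family of $k$-sets whose
restriction to $[a,b]$ is in $\PP_i$.

Suppose that $a<b$. A \emph{left step} shortens the interval to $[a+1,b]$; for
this step put $j=a+1$ and $z=x$. A \emph{right step} shortens it to $[a,b-1]$;
for this step put $j=b$ and $z=p$. For $\nu\in\{0,1\}$, a path $y$ on the
shorter interval has a unique extension with $y(j)-y(j-1)=\nu$. Let
$\PP_i^\nu$ consist of the paths for which this extension is in $\PP_i$, and
let $\G_i^\nu$ be the corresponding family of $k$-sets.

The step chooses one index $I$. It replaces $\PP_I$ by $\PP_I^1$ and every
other $\PP_i$ by $\PP_i^0$. The new sets are upward closed and satisfy (P2).
They also satisfy (P1): exactly one of the $s$ extensions rises at $j$, so
$\sum_iy_i(v)-v$ has the same value at $j-1$ and at $j$.

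On sets containing $j$, the family $\G_i$ agrees with $\G_i^1$. On the other
sets it agrees with $\G_i^0$. We have $\G_i^1\subseteq\G_i^0$ for a left step
and $\G_i^0\subseteq\G_i^1$ for a right step. Thus
\[
d_i:=\frac{|\G_i^1|-|\G_i^0|}{|\G_i|}
\]
is zero or has the sign of $1/s-z$. Put $\Delta=\sum_i|d_i|$, and let $u_i$ be
the proportion of members of $\G_i$ that contain $j$.

The families $\G_i^0$, $\G_i^1$ and $\G_i^0\triangle\G_i^1$ are invariant under
permutations of $[1,j]$ for a left step, and of $[j,n]$ for a right step. In
each of them, a proportion $z+O(\gamma)$ of the members contain $j$. For the
symmetric difference this follows from (P2) and \eqref{typ}. For $\G_i^\nu$,
let $v$ be the new endpoint. By (P2), $\G_i^\nu$ contains every $k$-set with
$X(v)>r^*+3sw$. So by \eqref{geo}, all but an $o(1)$ proportion of its members
have $|X(v)-r^*|\le4sw$, and \eqref{typ} applies again. Consequently,
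\begin{align}
\frac{|\G_i^1|}{|\G_i|}&=1+\big(1-z+O(\gamma)\big)d_i,&
\frac{|\G_i^0|}{|\G_i|}&=1-\big(z+O(\gamma)\big)d_i,\label{byd}\\
\frac{|\G_i^1|}{|\G_i|}&=\frac{u_i}{z+O(\gamma)},&
\frac{|\G_i^0|}{|\G_i|}&=\frac{1-u_i}{1-z+O(\gamma)}.\label{byu}
\end{align}
In particular, $\Delta=O(1)$ and $u_i-z=z(1-z)d_i+O(\gamma)$.

\step{Claim 1.} For some constant $c_1$, there is always a step that increases
$\sum_i\ln|\G_i|$ by at least $c_1\Delta$, where $\Delta$ is the value for that
step.

Choose a small constant $c_0$, and then $\gamma$ small in terms of $c_0$.

\step{Case 1.} $\Delta\le c_0$ on one of the two sides.

Use that side, and choose $I$ uniformly at random. By \eqref{byd}, the expected
increase is
\[
(1/s-z)\sum_id_i+O\big((\gamma+c_0)\Delta\big)\ge\tfrac12|1/s-z|\,\Delta.
\]

\step{Case 2.} $\Delta>c_0$ on both sides.

Since $\G_i$ is stable and $a+1\le b$, the value of $u_i$ on the left is at
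least its value on the right. So $U=\sum_iu_i$ is at least $1$ on the left or
at most $1$ on the right. Use a side where this happens, and choose $I=i$ with
probability $u_i/U$. On the left we have $u_i/U\le u_i$ and
$|\G_i^1|\le|\G_i^0|$. On the right both inequalities are reversed. In either
case the expected increase is at least
\begin{align*}
\sum_i\Big(u_i\ln\frac{|\G_i^1|}{|\G_i|}
+(1-u_i)\ln\frac{|\G_i^0|}{|\G_i|}\Big)
&=\sum_i\Big(u_i\ln\frac{u_i}z+(1-u_i)\ln\frac{1-u_i}{1-z}\Big)+O(\gamma)\\
&\ge2\sum_i(u_i-z)^2-O(\gamma)=\Omega(c_0^2).
\end{align*}
Here we used \eqref{byu} and Pinsker's inequality. As $\Delta=O(1)$, Claim 1
follows.

\medskip
Apply Claim 1 until the interval is a single point $m$. The final families are
$\A_{m,r_1},\ldots,\A_{m,r_s}$, where $|r_i-r^*|\le4sw$ and
$\sum_ir_i\ge m+t$. Let $\Sigma$ be the sum of $\Delta$ over all steps. A step
adds or removes at most $|d_i||\G_i|$ members of $\G_i$. Therefore
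\begin{equation}\label{total}
\prod_i|\A_{m,r_i}|\ge e^{c_1\Sigma}|\G|^s,\qquad
|\A_{m,r_i}\triangle\G|\le(e^\Sigma-1)|\G|.
\end{equation}

\step{Claim 2.} $\prod_i|\A_{m,r_i}|\le(1+o(1))M^s$.

Write $m+t=s\rho-u$ with $0\le u<s$. The sequence $|\A_{m,i}|$ is nonincreasing
in $i$. It is also log-concave, being the sequence of tails of the log-concave
sequence $N(m,i)$. So the product is at most
$|\A_{m,\rho-1}|^u|\A_{m,\rho}|^{s-u}$, which is at most $M^s$ if $u=0$.

Let $u>0$, so that $[m_{\rho-1},m_\rho]\subseteq[a_0,b_0]$, and put
$\zeta=(1-p_\rho)/(1-x_\rho)$. For $m_{\rho-1}\le v<m_\rho$ and
$\rho-1\le i\le\rho+\sqrt\Lambda$,
\[
\frac{N(v+1,i)}{N(v,i)}=\frac{v+1}{v+1-i}\cdot\frac{n-v-k+i}{n-v}
=(1+o(1))\zeta.
\]
Larger values of $i$ contribute negligibly by \eqref{geo}. Hence
\[
|\A_{m,\rho-1}|=(1+o(1))\zeta^{s-u}|\F_{\rho-1}|,\qquad
|\A_{m,\rho}|=(1+o(1))\zeta^{-u}|\F_\rho|.
\]
The powers of $\zeta$ cancel in the product, which proves Claim 2.

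\medskip
Claim 2, \eqref{central} and \eqref{total} give $\Sigma=o(1)$. So all the
families $\A_{m,r_i}$ have size $(1+o(1))|\G|$. By \eqref{geo}, the $r_i$ must
have a common value $r$. Then $m\le m_r$, so $\A_{m,r}\subseteq\F_r$.

Using \eqref{total} again, we get $e^{c_1\Sigma}|\G|^s\le M^s$. Hence
$|\G|\le M$, and $\Sigma=O(e^{-c\Lambda})$ by \eqref{central}. Finally,
\[
|\F\setminus\F_r|\le|\F\setminus\G|+|\G\setminus\A_{m,r}|
=O(e^{-c\Lambda})M.\qedhere
\]
\end{proof}

From now on $\gamma$ is fixed, and is small enough that $x_r$ and $p_r$ are
bounded away from $0$, $1/s$ and $1$ whenever $|r-r^*|\le4sw$.

\begin{lemma}\label{exact}
Let $r$ be as in Lemma \ref{stabB}, and suppose that
$|\F\setminus\F_r|=e^{-L}M>0$. Then $|\F_r\setminus\F|\ge e^{-L/2-o(L)}M$.
\end{lemma}

\begin{proof}
Let $m=m_r$. Since $L\ge c'\Lambda$, we have $\min\{m,n-m\}=O(L)$ and
$N_r\ge\delta|\F_r|\ge\delta M/2$. Let $Z$ be the piecewise linear function
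with vertices $(0,0)$, $(m,r)$ and $(n,k)$. Its slopes are $x_r$ and $p_r$, so
for some constant $\lambda$,
\[
h_Z(v)\le-4\lambda|v-m|\qquad\text{for all }v.
\]
Let $D=\lceil CL\rceil$ for a large constant $C$, so that
$\min\{m,n-m\}\le D$. Call a $k$-set $X$ \emph{tame} if
$h_X(v)<2\lambda|v-m|$ whenever $|v-m|\ge D$. By Lemma \ref{count}(i) and
(iii), the number of $k$-sets that are not tame is at most
\[
2\delta^{-1}M\sum_{u\ge D}(1-\delta)^{\lfloor2\lambda u/s\rfloor}
\le e^{-L}M/2.
\]

If $m>2D$, call $[0,m-D]$ the \emph{long block}. If $n-m>2D$, call $[m+D,n]$
the long block. At most one of these cases occurs. Let $n_0$ be the length of
the long block, with $n_0=1$ if there is none. The rest of $[0,n]$ is an
interval $J$, taken closed, of length at most $3D$. Put
$\ell=\lceil\sqrt L\rceil$. Cut $J$ at integers, including $m$, into $O(\ell)$
pieces of length at most $\ell$. The endpoints of these pieces, together with
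$0$ and $n$, are the \emph{cut points}.

A \emph{profile} is a continuous piecewise linear function $f$ on $[0,n]$ with
$f(0)=0$, $f(n)=k$ and slopes in $[0,1]$, which is linear on the long block.
Let $\T(f)$ be the family of $k$-sets $Y$ with $Y(v)=\lceil f(v)\rceil$ at all
cut points. With $H(z)=-z\ln z-(1-z)\ln(1-z)$, put
\[
S(f)=\int_0^nH(f'(v))\,dv-\tfrac12\ln n_0.
\]

\step{Claim 1.} Every profile satisfies $\ln|\T(f)|\ge S(f)-o(L)$, even if one
more cut point is added in $J$. If $f$ is linear between consecutive cut
points, then $\ln|\T(f)|=S(f)+o(L)$.

By the concavity of $H$, it suffices to treat the linear case. The number
$|\T(f)|$ is a product of binomial coefficients, one for each piece and one for
the long block. Stirling's formula and the rounding cause an error $O(\ln L)$
on each of the $O(\sqrt L)$ pieces. The same holds on the long block if
$n_0\le L^2$. If $n_0>L^2$, the slope there is $x_r+o(1)$ or $p_r+o(1)$, and
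the logarithm of the binomial coefficient is
$n_0H(f')-\frac12\ln n_0+O(1)$. This proves Claim 1.

\medskip
The values at the cut points divide $\binom{[n]}k$ into $e^{o(L)}$ classes. So
there is a tame $X\in\F\setminus\F_r$ whose linear interpolation $f$ between
the cut points satisfies the first of the inequalities
\begin{equation}\label{ent}
S(f)\ge\ln M-L-o(L),\qquad S(Z)\ge\ln M-o(L).
\end{equation}
The second follows in the same way from $N_r\ge\delta M/2$, because $Z$
maximizes $S$ among the profiles through $(m,r)$. Define
\[
V(v)=v+t-(s-1)Z(v),\qquad f_1=\min\{f,V\},\qquad
g(v)=\min\Big\{Z(v),\frac{v+t-f(v)}{s-1}\Big\}.
\]
Note that $h_V=-(s-1)h_Z\ge8\lambda|v-m|$. We have $f<V$ at $0$, $m$ and $n$,
since $V$ takes the values $t$, $r$ and $k+n-q$ there. As $X$ is tame, we also
have $f<V$ on the long block.

\step{Claim 2.} The function $g$ is a profile, and
$|\T(g)|\ge e^{-L/2-o(L)}M$.

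Where $f\le V$, we have $f_1=f$ and $g=Z$. Consider a maximal interval on which
$f>V$. It lies in $J$, on one side of $m$. On it, $f_1=V$ is linear with slope
equal to the mean of $f'$. Also $g'=(1-f')/(s-1)$ and $Z'=(1-V')/(s-1)$ there.
Thus $f_1$ and $g$ are profiles.

The function $G(z)=H(z)-(s-1)H\big(\frac{1-z}{s-1}\big)$ is concave on $[0,1]$.
Indeed, with $y=(1-z)/(s-1)$ we have $1-y\ge z$, and so
\[
G''(z)=-\frac1{1-z}\Big(\frac1z-\frac1{1-y}\Big)\le0.
\]
Jensen's inequality for $G(f')$ on each of the maximal intervals gives
\begin{equation}\label{jensen}
(s-1)\big(S(Z)-S(g)\big)\le S(f_1)-S(f).
\end{equation}
The right side vanishes if $f_1=f$. Otherwise $f_1(v)=V(v)\ge(v+t)/s$ for some
$v\in J$. Add $\lceil v\rceil$ as a cut point for the moment. By integrality,
every $Y\in\T(f_1)$ has $h_Y(\lceil v\rceil)\ge0$. So $|\T(f_1)|\le M$ by Lemma
\ref{count}(i), and $S(f_1)\le\ln M+o(L)$ by Claim 1.

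In both cases the right side of \eqref{jensen} is at most $L+o(L)$, by
\eqref{ent}. Since $s\ge3$, Claim 2 follows from \eqref{ent} and Claim 1.

\medskip
It remains to turn members of $\T(g)$ into non-edges. Consider the path
\[
B(v)=\Big\lfloor\frac{v+t-1-X(v)}{s-1}\Big\rfloor.
\]
The inequality $Y(v)\le B(v)$ is equivalent to $(s-1)h_Y(v)+h_X(v)<0$. So by
Lemma \ref{prefix}, no edge of $\F$ lies weakly below $B$ everywhere.

Let $Y\in\T(g)$. At $0$, $m$ and $n$ we have $Y=Z\le B$, because $f<V$ there.
Suppose that there is a long block. At its inner endpoint,
$h_Y\le-4\lambda D+s\le-\lambda D$. Read the block outwards from this endpoint,
and apply Lemma \ref{prob}(ii) as follows.
\begin{itemize}
\item If the block is on the right, the elements of $Y$ have density at most
$(1-4\lambda)/s$ in it. We use the threshold $(1-\lambda)/s$.
\item If it is on the left, the non-elements have density at most
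$1-(1+4\lambda)/s$. We use the threshold $1-(1+\lambda)/s$.
\end{itemize}
In either case, a constant proportion of the sets $Y\in\T(g)$ satisfy
$h_Y(v)\le-\lambda|v-m|$ on the whole long block. Keep only these sets. As $X$
is tame, they satisfy $Y\le B$ on the long block.

On $J$ we have $Y\le g+\ell+1$, $X\le f+\ell$ and $(s-1)g+f\le v+t$. Hence
$Y-3\ell\le B$ on $J$. Let $W$ be the lowest path on $J$ that agrees with $Y$
at $m$ and at both endpoints of $J$. Since $B$ is a path and $W\le B$ at these
three points, $W\le B$ on $J$. Define
\[
Y'=\max\{Y-3\ell,W\}\ \text{ on }J,\qquad Y'=Y\ \text{ elsewhere}.
\]
Then $Y'$ is the path of a member of $\C_r$, and $Y'\le B$ everywhere. So
$Y'\in\F_r\setminus\F$.

On each side of $m$, the path $W$ is first constant and then rises at every
step. Therefore $Y-Y'=\min\{3\ell,Y-W\}$ is first nondecreasing and then
nonincreasing on each side. It follows that the sets $Y$ and $Y'$ differ in at
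most $12\ell$ elements, all in $J$. Each $Y'$ thus arises from at most
$(3D+1)^{12\ell}=e^{o(L)}$ sets $Y$. The lemma now follows from Claim 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Take $r$ from Lemma \ref{stabB}. If $\F\not\subseteq\F_r$, then
$|\F\setminus\F_r|=e^{-L}M$ with $c'\Lambda\le L<\infty$. When $\Lambda\ge K$
and $K$ is large enough, Lemma \ref{exact} gives
$|\F_r\setminus\F|>|\F\setminus\F_r|$, contrary to \eqref{trade}. Hence
$\F\subseteq\F_r$.
\end{proof}

\end{document}
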